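# A short maximum-principle proof of the exponential turnpike theorem for mean field games with weakly monotone drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cecchin, Conforti, Durmus and Eichinger proved that a mean field game on $\mathbb R^d$ with a confining drift and a small interaction has a unique ergodic state, and that finite-horizon equilibria stay exponentially close to it. We give a short proof of their theorem, including the three regularity regimes, the explicit smallness conditions and the Hessian estimates. All the estimates come from one two-point maximum principle and two explicit barriers.

## 1. Introduction

Let $a=\sigma\sigma^\top$ and
$$
\mathcal A=\tfrac12\operatorname{tr}(aD^2)+b\cdot\nabla,\qquad \mathcal A_\alpha=\mathcal A+\alpha\cdot\nabla,\qquad h(x,p)=\min_{u}\{L(x,u)+u\cdot p\}.
$$
Write $w(x,p)$ for the minimiser. The mean field game system with Hamiltonian $b\cdot p+h$ is
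$$
\partial_t\varphi+\mathcal A\varphi+h(x,\nabla\varphi)+F(\mu_t,x)=0,\qquad \partial_t\mu=\mathcal A_{w(\cdot,\nabla\varphi)}^*\mu, \tag{MFG}
$$
with $\mu_0$ given and $\varphi_T=G(\mu_T,\cdot)$. Its ergodic version is
$$
\eta+\mathcal A\phi+h(x,\nabla\phi)+F(\mu,x)=0,\qquad \mathcal A^*_{w(\cdot,\nabla\phi)}\mu=0. \tag{E}
$$

**Previous results.** Exponential turnpike estimates are known under Lasry–Lions monotonicity [4, 9], under mild violations of it [6], and locally near stable equilibria [5]. Building on [7], Cecchin, Conforti, Durmus and Eichinger [1, Theorems 1–3] proved a global result on $\mathbb R^d$, with variable diffusion and no monotonicity of $F$.

Theirs is the only proof of that result I know. It uses three coupling constructions, a verification theorem, Girsanov's theorem and couplings of forward–backward SDEs. It then runs a fixed-point argument on flows of measures, separately in each of three regimes.

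**What is new.** The proof below needs none of these constructions and treats the three regimes together. It rests on three observations.

1. The error function composed with Eberle's concave distance is an explicit barrier. It gives smoothing and exponential decay at once.
2. The distances of $\varphi_t$ and $\mu_t$ to the ergodic state satisfy two scalar convolution inequalities. Substituting one into the other proves the turnpike estimate, so no auxiliary game has to be solved.
3. The Hessian estimates follow from the gradient estimate applied to localised difference quotients.

The result is also somewhat stronger than in [1]. Two of the three smallness thresholds improve, and neither polynomial growth of $b$ nor higher moments of $\mu_0$ are needed. The Hessian turnpike estimate is proved for every Lipschitz $\sigma$, whereas the argument in [1, §5.1] treats constant $\sigma$.

**Borrowed ideas.** The two-point method is that of [11, 2, 16], and the matrix used in it encodes the reflection coupling of [13, 17]. The function $f$ is Eberle's [8]. Estimating the Fokker–Planck equation by duality follows [15, 9]. The shifted profile $\kappa$, the linearised equation and the exponential weights appear in [1]. Localising along the flow of $b$ is a device from Schauder theory [12].

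## 2. The theorem

For $n\in\{0,1\}$ put
$$
[g]_n=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^n},\qquad 
d_n(\mu,\nu)=\sup\Big\{\int\zeta\,d(\mu-\nu):\ \zeta\text{ bounded Lipschitz},\ [\zeta]_n\le1\Big\}.
$$
Thus $d_1=W_1$, and $d_0(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$ is the total variation distance. Let $\mathcal P_1$ be the probability measures with finite first moment. Let $\mathsf K$ be the set of continuous $\kappa:(0,\infty)\to\mathbb R$ with $\int_0^1r\kappa^-(r)\,dr<\infty$ and $\liminf_{r\to\infty}\kappa(r)>0$.

### Hypotheses

**(H1)** $\sigma$ is Lipschitz, $2\sigma_0^2I\le a\le2\Sigma^2I$ with $\sigma_0>0$, and $b$ is locally Lipschitz. With $\bar\sigma=(a-\sigma_0^2I)^{1/2}$, there is $\kappa_b\in\mathsf K$ such that
$$
(b(x)-b(y))\cdot(x-y)+\tfrac12\|\bar\sigma(x)-\bar\sigma(y)\|_{\rm Fr}^2\le-\kappa_b(|x-y|)\,|x-y|^2 .
$$

**(H2)** $L$ is locally Lipschitz and twice differentiable in $u$, with $\partial_{uu}L\ge\rho I$, $\rho>0$, and $|\partial_uL(\cdot,0)|\le c_0$.

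**(H3)** Each $F(\mu,\cdot)$ is locally Hölder. For some fixed $i,j\in\{0,1\}$, all $u$, and all $\mu,\nu\in\mathcal P_1$,
$$
[L(\cdot,u)+F(\mu,\cdot)]_i\le\ell,\qquad [F(\mu,\cdot)-F(\nu,\cdot)]_j\le\Lambda\,d_i(\mu,\nu).
$$

The last hypothesis is optional.

**(H4)** $i=j=1$, $b$ is Lipschitz, and $[\partial_uL(\cdot,u)]_1\le c_1$ for all $u$.

A *solution* of a backward equation is continuous on the closed time interval, $C^{1,2}$ inside it, and $o(|x|^2)$ at infinity uniformly in time. Solutions of forward equations are narrowly continuous weak solutions with values in the probability measures.

The growth condition and the Hölder condition make explicit two conventions of [1]. The proof there identifies $\varphi$ with the value function, which grows at most linearly. It also takes the running cost to be locally Lipschitz; without local regularity of $F$, (E) need not have a classical solution.

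### Two kernels

For $\kappa\in\mathsf K$ define, as in [8, 1],
$$
R_0=\inf\{R\ge0:\kappa\ge0\text{ on }(R,\infty)\},\qquad 
R_1=\inf\{R\ge R_0: R(R-R_0)\kappa\ge4\sigma_0^2\text{ on }(R,\infty)\},
$$
$$
q(r)=\exp\Big(-\frac1{2\sigma_0^2}\int_0^rs\kappa^-(s)\,ds\Big),\quad Q(r)=\int_0^rq,\quad Z=\int_0^{R_1}\frac Qq,\quad \lambda_\kappa=\frac{\sigma_0^2}Z,\quad C_\kappa=\frac{q(R_0)}2 .
$$
For $t>0$ set
$$
k_1(t)=\frac{e^{-\lambda_\kappa t}}{C_\kappa},\qquad k_0(t)=\frac1{\sigma_0C_\kappa}\sqrt{\frac{\lambda_\kappa}{\pi(e^{2\lambda_\kappa t}-1)}} .
$$
Let $\hat k_n(\lambda)=\int_0^\infty e^{\lambda t}k_n(t)\,dt$ for $\lambda<\lambda_\kappa$, and $K_n=\hat k_n(0)$. Then
$$
K_1=\frac1{C_\kappa\lambda_\kappa},\qquad K_0=\frac{\sqrt\pi}{2\sigma_0C_\kappa\sqrt{\lambda_\kappa}} .
$$
A superscript $b$ marks objects built from $\kappa_b$.

### Statement

Fix any $P>\ell K_i^b$ and put
$$
M=\frac{P+c_0}\rho,\qquad \kappa(r)=\kappa_b(r)-2\min\{M/r,\,M'\}. \tag{1}
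$$
In general $M'=\infty$. Under (H4) we take $M'=(P'+c_1)/\rho$, where $P'$ is a finite constant defined in §5.1. It does not depend on $\Lambda$, $c_1$, $G$ or $T$.

**Theorem.** *Assume (H1)–(H3), and suppose that the kernels of the profile (1) satisfy*
$$
\Lambda K_iK_j<\rho. \tag{2}
$$

**(a)** *System (E) has exactly one solution $(\eta^\infty,\varphi^\infty,\mu^\infty)$ with $\varphi^\infty$ Lipschitz and $C^2$, $\varphi^\infty(0)=0$, and $\mu^\infty\in\mathcal P_1$. Its Hessian $D^2\varphi^\infty$ is locally Hölder.*

**(b)** *Let $\lambda\in(0,\lambda_\kappa)$ satisfy*
$$
\theta:=\frac\Lambda\rho\max_\pm\hat k_i(\pm\lambda)\,\hat k_j(\mp\lambda)<1, \tag{3}
$$
*as every small $\lambda>0$ does. Let $(\varphi,\mu)$ solve (MFG) with $\mu_0\in\mathcal P_1$ and*
$$
|\varphi_T(x)-\varphi_T(y)|\le\Gamma(1+|x-y|). \tag{4}
$$
*Put $\omega(t)=W_1(\mu_0,\mu^\infty)e^{-\lambda t}+e^{-\lambda(T-t)}$. Then*
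$$
d_i(\mu_t,\mu^\infty)+[\varphi_t-\varphi^\infty]_1\le
\begin{cases}C\,\omega(t),&i=1,\quad 0\le t\le T-1,\\ C(1+t^{-1/2})\,\omega(t),&i=0,\quad 0<t\le T-1.\end{cases}
$$
*The constant $C$ depends only on $\kappa_b,\sigma_0,\rho,c_0,\ell,\Lambda,P,M',\lambda,\Gamma$.*

**(c)** *Under (H4), also $\|D^2\varphi^\infty\|_\infty\le P'$ and*
$$
[\nabla\varphi_t-\nabla\varphi^\infty]_1\le C'\omega(t),\qquad 0\le t\le T-1.
$$
*The constant $C'$ depends in addition on $\Sigma$, $c_1$ and the Lipschitz constants of $b$ and $a$, the latter in trace norm.*

Condition (4) covers both Lipschitz and bounded terminal costs. For $i=0$ some loss at $t=0$ is unavoidable, since an atomic $\mu_0$ can be $W_1$-close to $\mu^\infty$. Accordingly, [1, Theorem 1] states that case for $t\ge1$. Section 6 checks that the Theorem contains the results of [1] with their constants.

## 3. Tools

### Standard facts

Taking $y=0$ in (H1) gives $b(x)\cdot x\le C-c|x|^2$ with $c>0$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, it follows that
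$$
\mathcal A|x|^2\le C-c|x|^2,\qquad \mathcal A\langle x\rangle\le C-c\langle x\rangle. \tag{5}
$$
Strong convexity, the relation $\partial_uL(x,w)=-p$ and (H3) give
$$
\partial_ph=w,\quad |w(x,p)|\le\frac{|p|+c_0}\rho,\quad [w(x,\cdot)]_1\le\frac1\rho,\quad [h(\cdot,p)+F(\mu,\cdot)]_i\le\ell. \tag{6}
$$
For $w=w(x,p)$ and $w'=w(y,p)$, strong convexity also gives
$$
\rho|w-w'|^2\le L(x,w')-L(y,w')+L(y,w)-L(x,w),
$$
so $w$ is locally Hölder. Under (H4), $[w(\cdot,p)]_1\le c_1/\rho$.

We use two textbook existence results. Neither provides a global derivative bound or a rate of convergence.

**(F1)** Let $\alpha(x)$ be bounded and locally Hölder. For bounded continuous $\zeta$, the problem $\partial_s\psi+\mathcal A_\alpha\psi=0$, $\psi_t=\zeta$, has a classical solution for $s<t$ with $|\psi|\le\|\zeta\|_\infty$ [14, Ch. 2]. By (5) and Khasminskii's theorem, $\mathcal A_\alpha^*\nu=0$ has a probability solution with finite second moment [3, Ch. 2].

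**(F2)** Let $g(x,p)$ be locally Hölder and uniformly Lipschitz in $p$, and let $0<\delta\le1$. On any ball, $\mathcal Au+g(x,\nabla u)=\delta u$ has a classical solution vanishing on the boundary. Local bounds on solutions imply interior $C^{2,\beta}$ bounds, uniformly in $\delta$. Since $g(x,\nabla u)-g(x,0)$ is a bounded drift term, this is linear elliptic theory together with the Leray–Schauder theorem [10, Chs. 6, 9, 11].

### The barriers

Put $\mathcal D_\kappa U=2\sigma_0^2U_{rr}-r\kappa(r)U_r$. A *modulus* is a continuous function $U(t,r)\ge0$, defined for $r>0$, that is differentiable in $t$ and is nondecreasing, concave, $C^1$ and piecewise $C^2$ in $r$. At a break point, $U_{rr}$ means the larger one-sided value. The second-order Taylor upper bound then remains valid, and this is all we use.

**Lemma 1.** *For $\kappa\in\mathsf K$ and $n\in\{0,1\}$ there is a modulus $U_n$, defined for $t\ge0$, with*
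$$
\mathcal D_\kappa U_n\le\partial_tU_n,\qquad U_n(0,r)\ge r^n,\qquad U_n(t,r)\le k_n(t)\,r .
$$
*The modulus $V_n=\int_0^\infty U_n\,dt$ satisfies $\mathcal D_\kappa V_n\le-r^n$ and $V_n\le K_nr$.*

*Proof.* Define $f$ by $f(0)=0$ and
$$
f'(r)=q(r)\Big(1-\frac1{2Z}\int_0^{r\wedge R_1}\frac Qq\Big).
$$
Then $f$ is concave, $C_\kappa\le f'\le1$ and $f\le Q$. We first check Eberle's inequality $\mathcal D_\kappa f\le-\lambda_\kappa f$.

For $r<R_1$ we have $\mathcal D_\kappa f=-r\kappa^+f'-\lambda_\kappa Q$, which suffices. For $r\ge R_1$ we have $f'=C_\kappa$. Since $Q$ is affine with slope $2C_\kappa$ beyond $R_0$, we get $Z\ge(R_1-R_0)Q(R_1)/(4C_\kappa)$. Concavity gives $Q(r)\le rQ(R_1)/R_1$. Hence
$$
\lambda_\kappa f(r)\le\frac{4\sigma_0^2C_\kappa r}{R_1(R_1-R_0)}\le C_\kappa r\kappa(r)=-\mathcal D_\kappa f(r).
$$

Now set
$$
U_1=k_1(t)f(r),\qquad U_0=\mathcal E\big(k_0(t)f(r)\big),\qquad \mathcal E(z)=\int_0^ze^{-\pi s^2/4}\,ds .
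$$
The claims for $U_1$ are immediate. Since $\mathcal E(\infty)=1$, the function $U_0$ extends to $t=0$, smoothly in $t$, with value $1$. Also $\mathcal E(z)\le z$. Finally, $\mathcal E''=-\frac\pi2z\mathcal E'$ and $k_0'=-\lambda_\kappa k_0-\pi\sigma_0^2C_\kappa^2k_0^3$, so
$$
\mathcal D_\kappa U_0=\mathcal E'\cdot\big(k_0\mathcal D_\kappa f-\pi\sigma_0^2k_0^3f\,f'^2\big)\le\mathcal E'\,k_0'f=\partial_tU_0 .
$$
Integrating in $t$ gives the claims for $V_n$. ∎

### The two-point maximum principle

**Lemma 2.** *Let $u$ solve $\partial_tu+\mathcal Au+g(t,x,\nabla u)=0$ on $[t_0,T]$, and let $U$ be a modulus. Assume that, for some $B$,*
$$
|g(t,x,p+\xi)-g(t,x,p)|\le B(|\xi|+|\xi|^2)\quad\text{whenever }|p|\le\sup U_r .
$$
*Assume also that for $t<T$ and $x\neq y$, with $r=|x-y|$, $e=(x-y)/r$ and $p=U_r(t,r)e$,*
$$
\partial_tU+\mathcal D_{\kappa_b}U+g(t,x,p)-g(t,y,p)\le0. \tag{7}
$$
*If the bound $u(t,x)-u(t,y)\le U(t,|x-y|)$ holds for $t=T$, then it holds for all $t\in[t_0,T]$.*

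*The bound also holds, with no terminal condition, if $u,g,U$ are independent of time and the equation is $\mathcal Au+g(x,\nabla u)=\delta u$ with $\delta>0$.*

*Proof.* By continuity we may assume that $u$ is $C^{1,2}$ up to $t_0$. Put $U(t,0)=0$ and
$$
\Phi=u(t,x)-u(t,y)-U(t,|x-y|)-\varepsilon(|x|^2+|y|^2).
$$
This function is upper semicontinuous and tends to $-\infty$ at spatial infinity.

Suppose that $t<T$ and that $\Phi(t,\cdot,\cdot)$ has a positive maximum at $(x,y)$. Then $x\ne y$, $\nabla u(x)=p+2\varepsilon x$ and $\nabla u(y)=p-2\varepsilon y$. Consider
$$
J=\begin{pmatrix}\sigma_0I&\bar\sigma(x)\\ \sigma_0(I-2ee^\top)&\bar\sigma(y)\end{pmatrix}.
$$
The diagonal blocks of $JJ^\top$ are $a(x)$ and $a(y)$. The two block rows of $J$ differ by $(2\sigma_0ee^\top,\ \bar\sigma(x)-\bar\sigma(y))$. The Hessian of $U(t,|\cdot|)$ at $x-y$ is
$$
U_{rr}\,ee^\top+\frac{U_r}r(I-ee^\top)\le\frac{U_r}rI.
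$$
Therefore $\operatorname{tr}(J^\top D^2\Phi\,J)\le0$ gives
$$
\tfrac12\operatorname{tr}(aD^2u)(x)-\tfrac12\operatorname{tr}(aD^2u)(y)\le2\sigma_0^2U_{rr}+\frac{U_r}{2r}\|\bar\sigma(x)-\bar\sigma(y)\|_{\rm Fr}^2+\varepsilon\operatorname{tr}\big(a(x)+a(y)\big).
$$
Write $\mathcal Nu=\mathcal Au+g(t,\cdot,\nabla u)$. Adding the first-order terms and using (H1), (7) and (5), we obtain
$$
\mathcal Nu(x)-\mathcal Nu(y)+\partial_tU\le\varepsilon\sum_{z\in\{x,y\}}\big(\mathcal A|z|^2+2B|z|+4B\varepsilon|z|^2\big)\le C_0\varepsilon
$$
for small $\varepsilon$, with $C_0>0$ independent of $\varepsilon$.

In the parabolic case this says that $\partial_t\Phi\ge-C_0\varepsilon$. So $\Phi-2C_0\varepsilon(T-t)$ cannot have a positive maximum at a time $t<T$. It is nonpositive at $T$, hence everywhere. In the stationary case we get $\delta\Phi\le C_0\varepsilon$ directly. Let $\varepsilon\to0$. ∎

## 4. Four consequences

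**Lemma 3 (gradient bound).** *If $\varphi$ solves the first equation of (MFG), for any flow in $\mathcal P_1$, and satisfies (4), then*
$$
[\varphi_t]_1\le\ell K_i^b+\Gamma\Big(k_1^b(T-t)+\frac{K_0^b}{T-t}\Big).
$$

*Proof.* For $s\in[t,T]$ take
$$
U(s,r)=\ell V_i^b(r)+\Gamma U_1^b(T-s,r)+\Gamma\,\frac{s-t+V_0^b(r)}{T-t}.
$$
Then $U_r$ is bounded, $U(T,r)\ge\Gamma(1+r)$, and $\partial_sU+\mathcal D_{\kappa_b}U\le-\ell r^i$. By (6), Lemma 2 applies. Evaluate at $s=t$. ∎

Given $\kappa\in\mathsf K$, call a bounded vector field $\alpha$ *admissible* if
$$
|\alpha(t,x)-\alpha(t,y)|\le r\big(\kappa_b(r)-\kappa(r)\big),\qquad r=|x-y|.
$$

**Lemma 4 (backward estimate).** *Let $\alpha$ be admissible and $m,n\in\{0,1\}$. Let $v$ solve $\partial_sv+\mathcal A_\alpha v+g(s,x)=0$ on $[t,S]$, where $[g_s]_n\le\gamma(s)$ and $\gamma$ is continuous. Then*
$$
[v_t]_1\le k_m(S-t)[v_S]_m+\int_t^Sk_n(s-t)\gamma(s)\,ds .
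$$

*Proof.* By Lemma 1, the modulus
$$
U(s,r)=[v_S]_m\,U_m(S-s,r)+\int_s^S\gamma(s')\,U_n(s'-s,r)\,ds'
$$
satisfies $\partial_sU+\mathcal D_\kappa U+\gamma r^n\le0$. By admissibility this implies (7). Apply Lemma 2. ∎

**Lemma 5 (forward estimate).** *Let $\alpha(x)$ be admissible and locally Hölder. Then $\mathcal A^*_\alpha\nu=0$ has a unique probability solution $\nu$. If $\partial_s\mu=\mathcal A_\beta^*\mu$ with $\beta$ bounded and continuous on $(0,t]\times\mathbb R^d$, then for $n\in\{0,1\}$,*
$$
d_n(\mu_t,\nu)\le k_n(t)\,W_1(\mu_0,\nu)+\int_0^tk_n(t-s)\,\|\beta_s-\alpha\|_\infty\,ds .
$$

*Proof.* Let $\zeta$ be bounded Lipschitz with $[\zeta]_n\le1$, and take $\psi$ and $\nu$ from (F1). Lemma 4 gives $[\psi_s]_1\le k_n(t-s)$. We claim that
$$
\int\zeta\,d\mu_t=\int\psi_0\,d\mu_0+\int_0^t\!\!\int(\beta_s-\alpha)\cdot\nabla\psi_s\,d\mu_s\,ds. \tag{8}
$$

Fix a smooth nonincreasing $\chi_0$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Test the equation with $\psi\chi_R$, where $\chi_R=\chi_0(|x|/R)$. The error terms are $a\nabla\psi\cdot\nabla\chi_R$, whose integral is $O(1/R)$, and $\psi\,\mathcal A_\beta\chi_R$.

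Since $b\cdot x\le0$ for large $|x|$, we have $\mathcal A_\beta\chi_R\ge-C/R$ for large $R$. Moreover,
$$
\int_0^t\!\!\int\mathcal A_\beta\chi_R\,d\mu_s\,ds=\int\chi_R\,d(\mu_t-\mu_0)\to0.
$$
Together these give $\int_0^t\!\int|\mathcal A_\beta\chi_R|\,d\mu_s\,ds\to0$, which proves (8).

For the constant flow $\nu$, (8) reads $\int\zeta\,d\nu=\int\psi_0\,d\nu$. Subtracting gives the estimate.

If $\nu'$ is another stationary probability measure, then $\int\zeta\,d(\nu-\nu')=\int\psi_0\,d(\nu-\nu')$. As $t\to\infty$, $\psi_0$ stays bounded and $[\psi_0]_1\to0$. Dominated convergence gives $\nu=\nu'$. ∎

The last lemma is needed only under (H4). Hessians are measured in operator norm.

**Lemma 6 (Hessian bound).** *Let $b$ be Lipschitz and $u\in C^{1,2}([t,t+\frac14]\times\mathbb R^d)$. Suppose that $g=(\partial_s+\mathcal A)u$ is locally Lipschitz in $x$ and that, at each time,*
$$
|\nabla u|\le E,\qquad |\nabla g|\le B(E+|D^2u|)\quad\text{a.e.}
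$$
*Then $\|D^2u_t\|_\infty\le CE$. The constant depends only on $B,\kappa_b,\sigma_0,\Sigma$ and the Lipschitz constants of $b$ and $a$, the latter in trace norm.*

*Proof.* Take $t=0$. Fix $\bar x$ and let $\dot\xi_s=b(\xi_s)$, $\xi_0=\bar x$. Put
$$
\delta(s,x)=\tfrac14-s-|x-\xi_s|/\sqrt d .
$$
On the compact set $\{s\ge0,\ \delta\ge0\}$, the function $\delta|D^2u|$ attains its maximum $N$ at some $(s_0,x_0)$. Since $|D^2u(0,\bar x)|\le4N$, it suffices to show $N\le CE$.

Assume $N>0$. Put $r=\delta(s_0,x_0)/4$ and $c_s=x_0+\xi_s-\xi_{s_0}$. On the tube
$$
s_0\le s\le s_0+r^2,\qquad |x-c_s|\le r\sqrt d,
$$
we have $\delta\ge2r$, so $|D^2u|\le N/r$. The cutoff $\chi=\chi_0(|x-c_s|/(r\sqrt d))$ satisfies there
$$
|\nabla\chi|\le \frac Cr,\qquad|(\partial_s+\mathcal A)\chi|=\big|\tfrac12\operatorname{tr}(aD^2\chi)+(b(x)-b(\xi_s))\cdot\nabla\chi\big|\le \frac C{r^2}.
$$

For small $y\ne0$ write $\Delta_yu=(u(s,x+y)-u(s,x))/|y|$, and let $z=\Delta_yu$. Then
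$$
(\partial_s+\mathcal A)z=\Delta_yg-\tfrac12\operatorname{tr}\big(\Delta_ya\,D^2u(s,x+y)\big)-\Delta_yb\cdot\nabla u(s,x+y).
$$
On the support of $\chi$ we therefore have $|z|\le E$, $|\nabla z|\le N/r$ and $|(\partial_s+\mathcal A)z|\le C(E+N/r)$. Consequently
$$
|(\partial_s+\mathcal A)(\chi z)|\le C(E+N)/r^2 .
$$

Apply Lemma 4 to $\chi z$ on $[s_0,s_0+\varepsilon^2r^2]$, with $0<\varepsilon\le1$, $\alpha=0$, $\kappa=\kappa_b$ and $m=n=0$. Since $k_0^b(s)\le Cs^{-1/2}$,
$$
|\nabla z(s_0,x_0)|\le\frac{CE}{\varepsilon r}+\frac{C\varepsilon(E+N)}r .
$$
Let $y\to0$ along a direction realising $|D^2u(s_0,x_0)|=N/(4r)$. This gives $N\le C_1(E/\varepsilon+\varepsilon N)$ with $C_1\geq1$. Choose $\varepsilon=1/(2C_1)$. ∎

## 5. Proof of the theorem

### 5.1. Comparing two value functions

Let $\varphi$ solve the first equation of (MFG). Under (H4), by (6), the function $g=(\partial_t+\mathcal A)\varphi$ satisfies
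$$
|\nabla g|\le\ell+\rho^{-1}(c_0+|\nabla\varphi|)\,|D^2\varphi|.
$$
So Lemma 6 turns any bound for $|\nabla\varphi|$ on $[t,t+\frac14]\subset(0,T)$ into a bound for $|D^2\varphi_t|$. Define $P'$ to be the bound obtained from $|\nabla\varphi|\le P$.

Let $\mathcal G$ be the convex set of $\phi\in C^2$ with $|\nabla\phi|\le P$ and, under (H4), $|D^2\phi|\le P'$. Since $P>\ell K_i^b$, Lemma 3 gives $\tau\ge1$, depending on $\Gamma$ but not on $T$, such that
$$
\varphi_t\in\mathcal G\qquad\text{for }0<t\le T-\tau. \tag{9}
$$
Applying this to $\phi+\eta t$ shows that every Lipschitz solution $\phi$ of the first equation of (E) lies in $\mathcal G$.

From now on $\kappa$ is the profile (1). For $\phi\in\mathcal G$, the field $w(\cdot,\nabla\phi)$ is bounded by $M$ and, under (H4), is $M'$-Lipschitz. Hence it is admissible.

If $\varphi,\hat\varphi$ solve the backward equation with flows $\mu,\hat\mu$, then $v=\varphi-\hat\varphi$ solves
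$$
\partial_tv+\mathcal A_\alpha v+F(\mu_t,\cdot)-F(\hat\mu_t,\cdot)=0,\qquad \alpha=\int_0^1w(\cdot,\nabla\hat\varphi+s\nabla v)\,ds. \tag{10}
$$
Suppose that on $[t,S]$ both functions lie in $\mathcal G$ and $d_i(\mu_s,\hat\mu_s)\le\gamma(s)$, with $\gamma$ continuous. Then $\alpha$ is an average of admissible fields, and Lemma 4 gives
$$
[\varphi_t-\hat\varphi_t]_1\le2P\,k_1(S-t)+\Lambda\int_t^Sk_j(s-t)\gamma(s)\,ds. \tag{11}
$$

### 5.2. Proof of (a)

Fix $\mu\in\mathcal P_1$ and put
$$
g(x,p)=\min_{|u|\le M}\{L(x,u)+u\cdot p\}+F(\mu,x).
$$
This function is $M$-Lipschitz in $p$, and $[g(\cdot,p)]_i\le\ell$. By (5), there are $A,B$ independent of $\delta$ such that $\pm(A\langle x\rangle+B/\delta)$ are a supersolution and a subsolution of $\mathcal Au+g(x,\nabla u)=\delta u$. By (F2) and comparison on growing balls, there is a solution $u_\delta$ on $\mathbb R^d$ lying between them.

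The stationary form of Lemma 2, with $U=\ell V_i^b$, gives $[u_\delta]_1\le P$. By (6), the constraint $|u|\le M$ is then inactive. Also $\delta u_\delta(0)$ is bounded. By (F2), along a sequence $\delta\to0$,
$$
u_\delta-u_\delta(0)\to\phi_\mu\ \text{ in }C^2_{\rm loc},\qquad -\delta u_\delta(0)\to\eta_\mu .
$$
The limit solves the first equation of (E), and $D^2\phi_\mu$ is locally Hölder.

For any two Lipschitz solutions of that equation, with measures $\mu$ and $\nu$, letting $S\to\infty$ in (11) gives
$$
[\phi_\mu-\phi_\nu]_1\le\Lambda K_j\,d_i(\mu,\nu).
$$
In particular $(\eta_\mu,\phi_\mu)$ is unique, given $\phi_\mu(0)=0$.

Let $\Psi(\mu)\in\mathcal P_1$ be the stationary measure of $\mathcal A_{w(\cdot,\nabla\phi_\mu)}$. Letting $t\to\infty$ in Lemma 5 gives
$$
d_n(\Psi\mu,\Psi\nu)\le\rho^{-1}K_n\,[\phi_\mu-\phi_\nu]_1,\qquad n=0,1 .
$$
With $n=1$ and $[\phi_\mu-\phi_\nu]_1\le2P$, this shows that $\Psi$ takes values in a set $\{\nu:\int|x|\,d\nu\le R\}$. That set is complete for both $d_0$ and $d_1$. With $n=i$ and (2), it shows that $\Psi$ is a $d_i$-contraction. The solutions of (E) correspond exactly to the fixed points of $\Psi$, which proves (a).

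### 5.3. Proof of (b)

Extend the kernels by zero to $\mathbb R$, and put $\check k(t)=k(-t)$ and $W=W_1(\mu_0,\mu^\infty)$. Define on $\mathbb R$
$$
X(t)=\begin{cases}[\varphi_t-\varphi^\infty]_1,&0<t\le T-\frac12,\\0,&\text{otherwise},\end{cases}\qquad\quad Y=\rho^{-1}k_i*X .
$$
By Lemma 3, $X\le C$. Thus $Y$ is bounded and continuous, and it vanishes for $t\le0$. In particular $N=\sup_{\mathbb R}Y/\omega$ is finite.

Lemma 5 and (6) give
$$
d_i(\mu_t,\mu^\infty)\le Wk_i(t)+Y(t),\qquad 0<t\le T-\tfrac12. \tag{12}
$$
For $0<t<T-\tau$, use (9) and (11) with $\hat\varphi=\varphi^\infty+\eta^\infty t$ and $S=T-\tau$. For $t\ge T-\tau$, use $X\le C$. We obtain, on all of $\mathbb R$,
$$
X\le Ce^{-\lambda(T-t)}+\Lambda\,\check k_j*(Wk_i+Y). \tag{13}
$$
Convolving with $k_i/\rho$ gives
$$
Y\le Ce^{-\lambda(T-t)}+\frac\Lambda\rho\,W\,\check k_j*k_i*k_i+\frac\Lambda\rho\,k_i*\check k_j*Y .
$$

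Convolution with $k_n$ multiplies $e^{\mp\lambda t}$ by $\hat k_n(\pm\lambda)$, and convolution with $\check k_n$ multiplies it by $\hat k_n(\mp\lambda)$. By (3), the last term is therefore at most $\theta N\omega$. Since $k_i(t)\le Ct^{-1/2}e^{-\lambda t}$, we have $k_i*k_i\le Ce^{-\lambda t}$. So the first two terms are at most $C\omega$. Hence
$$
N\le C+\theta N,\qquad\text{that is,}\qquad Y\le\frac C{1-\theta}\,\omega .
$$

Because $k_i$ is decreasing, $(\check k_j*k_i)(t)\le K_jk_i(t)$ for $t>0$. Now (12) and (13) yield
$$
d_i(\mu_t,\mu^\infty)+X(t)\le C\big(Wk_i(t)+\omega(t)\big),\qquad0<t\le T-\tfrac12. \tag{14}
$$
This gives (b). When $i=1$, the bound extends to $t=0$ by continuity of $\varphi$.

### 5.4. Proof of (c)

Since $\varphi^\infty\in\mathcal G$, we have $|D^2\varphi^\infty|\le P'$. By Lemma 3 and §5.1, $\nabla\varphi$ and $D^2\varphi$ are bounded on $(0,T-\frac34]$, independently of $T$.

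Take $v=\varphi-\varphi^\infty-\eta^\infty t$. On that interval the field $\alpha$ in (10) is bounded and Lipschitz in $x$, so
$$
|\nabla(\partial_s+\mathcal A)v|\le C|\nabla v|+C|D^2v|+\Lambda W_1(\mu_s,\mu^\infty).
$$
For $0<t\le T-1$, (14) allows us to apply Lemma 6 on $[t,t+\frac14]$ with $E=C\omega(t)$. Hence $\|D^2v_t\|_\infty\le C'\omega(t)$. The resulting Lipschitz bound on $\nabla v_t$ passes to the limit $t\downarrow0$. ∎

## 6. Recovering the statements of [1]

We use the notation of [1] for its constants, so $\rho=\rho^L_{uu}$ and $c_0=\mathrm C_u^{L(\cdot,0)}$. Its assumptions A1 and A2 give (H1) and (H2). Its three regimes are the following cases of (H3).

| Regime | $(i,j)$ | $\ell$ | $\Lambda$ | $P$ | Condition (2) |
|---|---|---|---|---|---|
| High (A3) | $(1,1)$ | $\mathrm C^L_x+\mathrm C^F_x$ | $\mathrm C^F_{x\mu}$ | $2\ell K_1^b$ | $\mathrm C^F_{x\mu}<\rho C_\kappa^2\lambda_\kappa^2$ |
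| Mild (A4) | $(1,0)$ | $\mathrm C^L_x+\mathrm C^F_x$ | $2\mathrm C^F_\mu$ | $2\ell K_1^b$ | $\mathrm C^F_\mu<\frac1{\sqrt\pi}\rho\sigma_0C_\kappa^2\lambda_\kappa^{3/2}$ |
| Low (A5) | $(0,0)$ | $2(\mathrm C^L+\mathrm C^F)$ | $2\mathrm C^F_{\mu,\rm TV}$ | $\frac{8-2\sqrt e}\pi\,\ell K_0^b$ | $\mathrm C^F_{\mu,\rm TV}<\frac2\pi\rho\sigma_0^2C_\kappa^2\lambda_\kappa$ |

Since $8-2\sqrt e>\pi$, each choice has $P>\ell K_i^b$ when $\ell>0$. If $\ell=0$, then (H3) holds with $\Lambda=0$, and the Theorem applies with any $P>0$.

With the choices in the table, $M$ is the constant $\mathrm C^u$ of [1], and the profile (1) with $M'=\infty$ is its $\bar\kappa$. The thresholds compare as follows.

- In the high regime, the condition is the same as in [1].
- In the mild regime, [1] assumes the non-strict inequality with coefficient $\sqrt\pi/4$, which is smaller than $1/\sqrt\pi$.
- In the low regime, [1] assumes
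$$
\mathrm C^F_{\mu,\rm TV}<\frac{\rho\sqrt\pi\,\sigma_0\lambda_\kappa C_\kappa}{\sqrt e\,\max\{9,\ 4+7/(\sqrt\pi C_\kappa\sigma_0)\}}.
$$
The right side is less than $\frac\pi{7\sqrt e}\rho\sigma_0^2C_\kappa^2\lambda_\kappa$, and $\frac\pi{7\sqrt e}<\frac2\pi$.

This proves [1, Theorem 2], with a terminal layer of length $1$.

Assumptions A3 and A6 of [1] imply (H4). The profile (1) is then the profile $\bar\kappa'$ of [1], with $\mathrm C^u_x=M'$. So the Theorem gives parts (b) and (c) of [1, Theorem 3].

For part (a) of that theorem, assume $M>0$, since otherwise the two profiles coincide. We have $\bar\kappa'\ge\bar\kappa$. Since $\kappa_b\le[b]_1$, also $(\bar\kappa')^-<\bar\kappa^-$ near $0$. Now $R_1$ is nonincreasing in the profile, and
$$
C_\kappa=\frac12\exp\Big(-\frac1{2\sigma_0^2}\int_0^\infty s\kappa^-\,ds\Big),\qquad 
Z=\int_0^{R_1}\!\!\int_0^r\exp\Big(\frac1{2\sigma_0^2}\int_{r'}^rs\kappa^-\,ds\Big)dr'\,dr .
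$$
Hence $C_{\bar\kappa'}>C_{\bar\kappa}$ and $\lambda_{\bar\kappa'}>\lambda_{\bar\kappa}$.

Finally, for $i=j=1$, condition (3) reads
$$
\lambda^2<\lambda_\kappa^2-\frac\Lambda{\rho C_\kappa^2}.
$$
So (H4) gives both a strictly larger threshold and a strictly better rate, which is the last assertion of [1, Theorem 1].
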